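# Relaxation to the Invariant Density for Single Noise Realizations of the Kicked Rotor

Claude

*Autonomous unpublished manuscript*

## Abstract

Khodas, Fishman and Agam calculated perturbatively the relaxation rates of the kicked rotor (standard map) for a large stochasticity parameter $K$, using an evolution operator averaged over noise. Here their formulas are proved to govern the unaveraged, unitary evolution, in which all trajectories feel the same noise. The root-mean-square correlations decay at the rate $-\frac12\ln\max_m|J_{2m}(mK)|+o(1)$, with no damping factor due to the noise. Almost every realization relaxes at least this fast, and a typical one follows the Bessel law itself for a number of kicks that grows as a power of $K$. The result holds for all large $K$ when the noise amplitude is much larger than $K^{-1/2}\ln K$, and the exponent $1/2$ is optimal. The slow diffusive modes are shown to be self-averaging. For the map with uniformly random phases, the known almost sure mixing rate $e^{-K^{265}}$ is improved to $\frac14\ln K-O(1)$.

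PACS number(s): 05.45.-a, 05.45.Ac

## I. Introduction

A density carried by a chaotic area-preserving map develops ever finer structure, while its projections on smooth functions approach their equilibrium values. In uniformly hyperbolic systems the rates of this approach are given by the Ruelle resonances [1]. In mixed systems the rates are usually calculated after averaging over some noise. The averaging destroys the unitarity of the evolution, so one may ask whether the resulting rates belong to the dynamics or to the averaging. This question is studied here for the kicked rotor.

With a random shift $\xi_n$ of the angle before the $n$-th kick, the rotor is described by the map

$$\bar p=p-K\sin(\theta+\xi_n),\qquad \bar\theta=\theta+\xi_n+\bar p,\tag{1}$$

on the torus $0\le\theta<2\pi$, $0\le p<2\pi s$, where $s$ is an integer. Khodas, Fishman and Agam [2] averaged its evolution operator over Gaussian shifts of variance $\sigma^2$. They took the limits $s\to\infty$, $K\to\infty$ and $\sigma\to0$, in this order, and found slow and fast relaxation rates

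$$\gamma_k=\frac{k^2}{s^2}D,\qquad \tilde\gamma=-\ln\lambda,\qquad \lambda=\max_{m\ge1}|J_{2m}(mK)|^{1/2}.\tag{2}$$

Here $D\approx\frac{K^2}{4}(1-2J_2(K))$ is the diffusion coefficient of Rechester and White [3]. The calculation selects the leading terms of an infinite series and does not bound the rest. Related approximations were obtained by Blum and Agam [4] and by Venegeroles [5]. It is also known that accelerator modes strongly affect transport at weak noise [6].

The noise in (1) has two interpretations [7]. If each trajectory has its own shifts, densities evolve by the averaged operator. If all trajectories share the shifts, densities evolve by a random product of unitary operators, with no coarse graining. Decay in the second problem implies decay in the first, but not conversely.

For the first problem, Blumenthal, Xue and Young [8] proved large Lyapunov exponents and decay of correlations for small random perturbations of the standard map. For the second, general theories give exponential mixing of almost every realization, without identifying the rate [9–11]. The closest quantitative result is that of Liu and Shi [12]. They proved that the map with uniformly random phases mixes almost surely at a rate of order $e^{-K^{265}}$.

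In the present work the rate in the second problem is determined. Let $\mathcal N_n$ be the largest correlation, after $n$ kicks of a given realization, between normalized smooth functions of zero mean on the torus with $s=1$. For Gaussian noise with $K^{-1/2}\ln K\ll\sigma\le1$, it is shown that as $n\to\infty$

$$-\frac1{2n}\ln\mathbb E\,\mathcal N_n^2=\tilde\gamma+O\!\left(\sqrt{\frac{\ln K}{\sigma\sqrt K}}\right),\tag{3}$$

uniformly in $K$. Thus the zero-noise formula (2) holds without any limit $\sigma\to0$. The noise may also be non-Gaussian and correlated in time.

The proof isolates the Fourier modes identified in [2] and controls all the others in a weighted norm. Several of its ideas have earlier sources:

- Closed equations for second moments in random-phase flows, and decay rates set by large-scale modes, are familiar for passive scalars [13,14].
- Mean-square estimates in negative Sobolev norms were used in [10,11].
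- Weights that depend on the direction of the wave vector come from the theory of Ruelle resonances [15].
- The $\ell^2$ estimate for a convolution followed by an inversion is in the spirit of Kunz and Souillard [16].

The evolution operator is introduced in Sec. II, and the angular relaxation rate is obtained in Sec. III (Theorem 1). The diffusive modes and the breakdown at weak noise are treated in Sec. IV (Theorems 2 and 3). Sec. V discusses the results and their limitations. Technical estimates are proved in the appendices.

## II. The evolution operator for a given realization

Except in Sec. IV A we take $s=1$. The area is normalized to one and $\langle g,f\rangle=\int\bar gf$. Throughout, $K$ exceeds a large absolute constant. The letters $C$ and $c$ denote positive constants, which are absolute unless indicated otherwise.

The only assumption on the noise is that, for some $\Delta\ge1$,

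$$\text{given the past, }\xi_n\ (\mathrm{mod}\ 2\pi)\text{ has a density not exceeding }\Delta/2\pi.\tag{4}$$

For independent Gaussian shifts one may take $\Delta=1+\sqrt{2\pi}/\sigma$. For uniform shifts $\Delta=1$.

The model of [12], with phases $(\omega_n^1,\omega_n^2)$, is the case $\Delta=1$. Indeed, put $\xi_1=\pi-\omega_1^1$ and $\xi_n=\omega_{n-1}^1-\omega_{n-1}^2-\omega_n^1$ for $n\ge2$. Their $n$-step map then differs from ours by a final translation, which does not change $\mathcal N_n$.

Densities evolve by $\mathcal U_n=V_n\cdots V_1$, where $V_n=UR_n$ and

$$R_nf(\theta,p)=f(\theta-\xi_n,p),\qquad Uf(\theta,p)=f\big(\theta-p,\;p+K\sin(\theta-p)\big).$$

It is convenient to label the Fourier basis as

$$e_{b,a}=e^{iap+i(b-a)\theta},\qquad (b,a)\in\mathbb Z^2.$$

From $e^{ix\sin t}=\sum_\nu J_\nu(x)e^{i\nu t}$ one finds

$$V_ne_{b,a}=e^{-i(b-a)\xi_n}\sum_{a'}J_{2a-b-a'}(Ka)\,e_{a,a'}.\tag{5}$$

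For $f=\sum f_{b,a}e_{b,a}$ let $\|f\|_{H^r}^2=\sum(1+a^2+b^2)^r|f_{b,a}|^2$. Fix $r>1/2$ and define

$$\mathcal N_n=\sup\Big\{|\langle g,\mathcal U_nf\rangle|:\ \textstyle\int f=\int g=0,\ \ \|f\|_{H^r},\|g\|_{H^r}\le1\Big\}.$$

On functions of zero mean, let $P$ project on the modes with $ab=0$, and let $Q=1-P$. Put $A_n=PV_nP$ and $\beta_m=\beta_{-m}=J_{2m}(mK)$. By (5),

$$A_ne_{m,0}=e^{-im\xi_n}e_{0,-m},\qquad A_ne_{0,m}=\beta_me^{im\xi_n}e_{m,0}.\tag{6}$$

Thus $A_n$ preserves the space $E_m$ spanned by the four modes $e_{\pm m,0}$ and $e_{0,\pm m}$. These cycles are the period-four strings of [2]. In App. A it is shown that

$$|\beta_m|\le C(|m|K)^{-1/2},\qquad cK^{-1/4}\le\lambda\le CK^{-1/4}.\tag{7}$$

Introduce

$$\lambda_m=\max\big(|\beta_m|^{1/2},\lambda/2\big),\qquad \rho=C_0\sqrt{\frac{\Delta\ln K}{K}},\qquad \varepsilon=\frac\rho\lambda,\tag{8}$$

and $\mu_a(\nu)=J_\nu(Ka)^2$. The absolute constant $C_0$ is fixed in App. B.

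In that appendix a positive weight $w(b,a)=w(-b,-a)$ is constructed on $\mathbb Z^2\setminus\{0\}$. For all $a,b\ne0$ it satisfies

$$w(0,a)=\lambda_a^2\,w(a,0),\tag{9}$$

$$\sum_{a'\ne0}\mu_a(2a-a')\,w(a,a')\le\lambda^2w(0,a),\tag{10}$$

$$\Delta\sum_{a'\in\mathbb Z}\mu_a(2a-b-a')\,w(a,a')\le\rho^2w(b,a).\tag{11}$$

In addition, on all of $\mathbb Z^2\setminus\{0\}$,

$$w(b,a)\ge cK^{-1/2}(1+a^2+b^2)^{-r},\qquad \|w\|_{\ell^2}\le C_rK^{1/2}.\tag{12}$$

Let $\|f\|_w^2=\sum w(b,a)|f_{b,a}|^2$. Three estimates for a single step follow.

First, (6) and (9) give, for every value of the shift,

$$\|A_nf\|_w\le\lambda_m\|f\|_w\quad(f\in E_m),\qquad\text{with equality if }\lambda_m>\lambda/2.\tag{13}$$

Second, $QV_ne_{b,0}=0$, and the functions $QV_ne_{0,a}$ with different $a$ have disjoint Fourier supports. Hence (10) gives, again for every value of the shift,

$$\|QV_nPf\|_w\le\lambda\|Pf\|_w.\tag{14}$$

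Third, let $f$ depend only on the past. By (5),

$$\|V_nQf\|_w^2=\sum_{a\ne0}\sum_{a'}w(a,a')\Big|\sum_{b\ne0}J_{2a-b-a'}(Ka)\,e^{-ib\xi_n}f_{b,a}\Big|^2.$$

This quantity is nonnegative, so by (4) its conditional mean is at most $\Delta$ times its mean over a uniform shift. Parseval's identity and (11) then give

$$\mathbb E\big[\,\|V_nQf\|_w^2\ \big|\ \text{past}\,\big]\le\rho^2\|Qf\|_w^2.\tag{15}$$

## III. Identification of the angular relaxation rate

Let $f\in L^2$ have zero mean, and put $f_n=\mathcal U_nf$. For a random function $g$ write $[g]_q=(\mathbb E\|g\|_w^q)^{1/q}$. By (15) and Jensen's inequality,

$$[V_{n+1}Qf_n]_q\le\rho\,[Qf_n]_q,\qquad q=1,2.$$

We begin with the upper bound. By (13)–(15), both $[Pf_{n+1}]_2$ and $[Qf_{n+1}]_2$ are at most $\lambda[Pf_n]_2+\rho[Qf_n]_2$. Therefore

$$\max\big([Pf_n]_2,[Qf_n]_2\big)\le(\lambda+\rho)^n\|f\|_w.\tag{16}$$

Together with (12), this yields

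$$\mathbb E\|\mathcal U_nf\|_{H^{-r}}^2\le C_rK(\lambda+\rho)^{2n}\|f\|_{L^2}^2.\tag{17}$$

The operator norm $\mathcal N_n$ is bounded by the Hilbert–Schmidt norm, so (12) and (16) also give

$$\mathbb E\,\mathcal N_n^2\le CK^{1/2}(\lambda+\rho)^{2n}\sum_{(b,a)\neq0}\frac{w(b,a)}{(1+a^2+b^2)^r}\le C_rK(\lambda+\rho)^{2n}.\tag{18}$$

The last step is the Cauchy–Schwarz inequality, with $r>1/2$. For any $\zeta>\lambda+\rho$, the sum $\sum_n\zeta^{-2n}\mathcal N_n^2$ has finite mean and is therefore finite almost surely.

We turn to the lower bound. By (7), at most $m_0$ values of $m\ge1$ have $\lambda_m>\lambda/2$, where $m_0$ is an absolute constant. Assume that

$$\varepsilon\le\varepsilon_0=\frac1{32(m_0+1)}.$$

The $m_0+1$ open intervals $(\lambda-8(i+1)\rho,\ \lambda-8i\rho)$, $0\le i\le m_0$, are disjoint and lie above $3\lambda/4$. One of them, say $(\lambda_-,\lambda_+)$, contains no $\lambda_m$. Let $P^+$ project on the sum of the spaces $E_m$ with $\lambda_m\ge\lambda_+$, and let $P^-=P-P^+$. For $y_n^\pm=[P^\pm f_n]_1$ and $x_n=[Qf_n]_1$, the estimates (13)–(15) give

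$$y_{n+1}^+\ge\lambda_+y_n^+-\rho x_n,\qquad y_{n+1}^-\le\lambda_-y_n^-+\rho x_n,\qquad x_{n+1}\le\lambda(y_n^++y_n^-)+\rho x_n.$$

Suppose that $y_n^-\le y_n^+$ and $x_n\le4y_n^+$. Then

$$y_{n+1}^+\ge(\lambda_+-4\rho)y_n^+,\qquad y_{n+1}^-\le(\lambda_-+4\rho)y_n^+,\qquad x_{n+1}\le(2\lambda+4\rho)y_n^+.$$

Since $\lambda_+-\lambda_-=8\rho$, $\lambda_+\ge3\lambda/4$ and $20\rho\le\lambda$, both supposed inequalities hold again at time $n+1$. They hold initially for $f=e^{im\theta}$, with $m$ maximizing $|\beta_m|$. As $P^+$ involves only finitely many modes, we conclude that

$$\mathbb E\,\mathcal N_n\ge c_{K,r}\big(\lambda-(8m_0+4)\rho\big)^n.\tag{19}$$

The bounds (18) and (19) determine the decay of all moments of order $1\le q\le2$. For $0<q<1$ we use Hölder's inequality,

$$\mathbb E\,\mathcal N_n\le(\mathbb E\,\mathcal N_n^q)^{\vartheta/q}\,(\mathbb E\,\mathcal N_n^2)^{(1-\vartheta)/2},\qquad \vartheta=\frac q{2-q}.$$

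It gives $(\mathbb E\,\mathcal N_n^q)^{1/q}\ge c_{K,r,q}\,\lambda^ne^{-C\varepsilon n/q}$.

Finally we follow an individual realization. No smallness of $\varepsilon$ is needed here. If $Qf=0$, iteration of $Pf_j=A_jPf_{j-1}+PV_jQf_{j-1}$ gives

$$\lambda^{-n}\|Pf_n-A_n\cdots A_1f\|_w\le\sum_{j=1}^n\lambda^{-j}\|V_jQf_{j-1}\|_w.$$

The right side increases with $n$. By (15) and (16), its $j$-th term has root mean square at most $\varepsilon(1+\varepsilon)^{j-1}\|f\|_w$. Hence

$$\Big(\mathbb E\max_{n\le N}\lambda^{-2n}\|Pf_n-A_n\cdots A_1f\|_w^2\Big)^{1/2}\le\big((1+\varepsilon)^N-1\big)\|f\|_w.\tag{20}$$

For $f=e^{im\theta}$, (6) gives

$$A_{2j}\cdots A_1f=\beta_m^j\,e^{im\Phi_j}\,e^{i(-1)^jm\theta},\qquad \Phi_j=\sum_{l=1}^j(-1)^l(\xi_{2l-1}+\xi_{2l}).$$

Since $w(m,0)=w(-m,0)$, the weight cancels when (20) is applied to the correlation function

$$\mathcal C_m(2j)=\big\langle e^{i(-1)^jm\theta},\ \mathcal U_{2j}\,e^{im\theta}\big\rangle.$$

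The results of this section are collected as follows.

**Theorem 1.** *Let $K$ be sufficiently large, let $r>1/2$, and let the noise satisfy (4). Define $\lambda$, $\rho$ and $\varepsilon$ by (2) and (8), so that $\varepsilon$ is of order $(\Delta\ln K/\sqrt K)^{1/2}$.*

*(a) For all $n$ one has $\mathbb E\,\mathcal N_n^2\le C_rK(\lambda+\rho)^{2n}$. Almost surely,*

$$\limsup_{n\to\infty}\mathcal N_n^{1/n}\le\lambda+\rho.$$

*(b) If $\varepsilon\le\varepsilon_0$, then for every $0<q\le2$,*

$$\limsup_{n\to\infty}\left|-\frac1{qn}\ln\mathbb E\,\mathcal N_n^q+\frac12\ln\max_{m\ge1}|J_{2m}(mK)|\right|\le\frac{C\varepsilon}q.$$

*(c) For every $m\ne0$ and every $N\ge1$,*

$$\Big(\mathbb E\max_{2j\le N}\lambda^{-4j}\,\big|\mathcal C_m(2j)-J_{2m}(mK)^je^{im\Phi_j}\big|^2\Big)^{1/2}\le(1+\varepsilon)^N-1.$$

In (c), take the maximizing $m$ and let $N\varepsilon\to0$. Then, with probability tending to one, $|\mathcal C_m(2j)|=\lambda^{2j}(1+o(1))$ simultaneously for all $2j\le N$. At fixed noise strength this covers $N\ll K^{1/4}/\sqrt{\ln K}$.

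For Gaussian noise, $\mathbb E\,e^{im\Phi_j}=e^{-j\sigma^2m^2}$. This is the damping factor attached to the period-four strings in [2]. It comes from dephasing between different realizations and is absent within each of them.

## IV. Slow relaxation and weak noise

In this section the shifts are independent Gaussians of mean zero and variance $\sigma^2$.

### A. The diffusive modes

Assume that $\lambda+\rho\le1/2$. This holds when $\sigma\ge C\ln K/K$. On the torus of length $2\pi s$, put $\kappa=k/s$ and

$$\alpha_n=\langle e^{i\kappa p},\ \mathcal U_ne^{i\kappa p}\rangle.$$

Constants in the following derivation may depend on $K$ and $\sigma$. Error terms are measured in root mean square, with the $H^{-1}$ norm for functions.

One has $\mathcal U_ne^{i\kappa p}=e^{i\kappa p}f_n$, where $f_n$ is a function on the basic torus satisfying

$$f_0=1,\qquad f_n=UMR_nf_{n-1},\qquad M=e^{i\kappa K\sin\theta}.$$

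Thus $\|f_n\|_{L^2}=1$ and $f_n=\alpha_n+g_n$, where $g_n$ has zero mean and $|\alpha_n|\le1$.

Let $F_j$ be the zero-mean part of $U(M-1)R_jf_{j-1}$, and let $V_{n,j}=V_n\cdots V_{j+1}$, with $V_{n,n}=1$. Then

$$g_n=\sum_{j=1}^nV_{n,j}F_j,\qquad \|F_j\|_{L^2}\le K|\kappa|.$$

Apply (17) with $r=1$, conditionally on the noise up to time $j$. The $j$-th term is then $O(2^{-(n-j)}|\kappa|)$, so $g_n=O(|\kappa|)$ uniformly in $n$. Moreover,

$$\alpha_{n+1}-\alpha_n=(J_0(\kappa K)-1)\alpha_n+\int(M-1)R_{n+1}g_n=O(\kappa^2).\tag{21}$$

Since $M-1=i\kappa K\sin\theta+O(\kappa^2)$ in $C^1$, it follows that

$$F_j=i\kappa K\alpha_{j-1}U\sin\theta+O(\kappa^2).$$

Fix $L$ and keep the last $L$ terms in the sum for $g_n$. In these terms $V_{n,j}$ is bounded on $H^{-1}$ by a constant $C_L$, and $\alpha_{j-1}$ may be replaced by $\alpha_n$ because of (21). Substitution in (21) gives, for $n\ge L$,

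$$\alpha_{n+1}-\alpha_n=-\kappa^2\chi_n\alpha_n+O(2^{-L}\kappa^2+C_L|\kappa|^3),\tag{22}$$

where

$$\chi_n=K^2\Big(\frac14+\sum_{l=1}^L\Gamma_{n,l}\Big),\qquad \Gamma_{n,l}=\langle\sin\theta,\ R_{n+1}V_{n,n-l+1}U\sin\theta\rangle.$$

The sequence $\chi_n$ is bounded and stationary, and its terms are independent at distances of at least $L$. App. C shows that $\mathbb E|\Gamma_{n,l}|\le2^{-l}$, and that

$$D=K^2\Big(\frac14+\sum_{l\ge1}\mathbb E\,\Gamma_{l,l}\Big)\tag{23}$$

is positive. Consequently, a sum of $N$ successive $\chi_n$ equals $ND+O(N2^{-L}+C_L\sqrt N)$. Summing (22) over $N$ steps and using (21), we obtain

$$\alpha_{n+N}=(1-N\kappa^2D)\alpha_n+O(N\kappa^2\delta),\qquad \delta=2^{-L}+C_LN^{-1/2}+C_{L,N}|\kappa|.$$

The function $e^{-D\kappa^2n}$ obeys the same relation. Let $d_n$ be the root mean square of $\alpha_n-e^{-D\kappa^2n}$. For small $\kappa$ and $n\ge L$,

$$d_{n+N}\le(1-N\kappa^2D)d_n+CN\kappa^2\delta.$$

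For $n<L+N$, (21) gives $d_n\le C(L+N)\kappa^2$. Therefore $\sup_nd_n\le C(L+N)\kappa^2+C\delta/D$. Now let $\kappa\to0$, then $N\to\infty$, and finally $L\to\infty$. With the value of $D$ found in App. C, this proves the following.

**Theorem 2.** *If $K$ is sufficiently large and $\lambda+\rho\le1/2$, then for every integer $k$,*

$$\lim_{s\to\infty}\ \sup_{n\ge0}\ \mathbb E\left|\langle e^{ikp/s},\mathcal U_ne^{ikp/s}\rangle-e^{-Dk^2n/s^2}\right|^2=0.$$

*The coefficient $D$ does not depend on the realization. With an absolute implied constant,*

$$D=\frac{K^2}4\Big(1-2J_2(K)e^{-\sigma^2}+O\big(\lambda\rho(\lambda+\rho)\big)\Big).$$

### B. Breakdown at weak noise

To see that the restriction on $\sigma$ is needed, take

$$K=\sqrt{4\pi^2l^2+4},\qquad K^{-1}\le\sigma\le1,$$

with $l$ a large integer. There is an accelerator mode at $(\theta_*,0)$, with $K\sin\theta_*=2\pi l$ and $K\cos\theta_*=2$.

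Put $u=K(\theta-\theta_*)$, $y=Kp$ and $v=u+K\xi_n$. With $p$ taken modulo $2\pi$, the map (1) becomes

$$\bar y=y-2v+\eta(v),\qquad \bar u=v+\bar y,\qquad |\eta(v)|\le v^2/2.$$

Follow the orbit that starts at $u=y=0$. Let $G_n$ be the event that $|v-y/2|\le1/4$ at each of its first $n$ steps. On this event, induction gives $|y|\le1$, $|u|\le2$ and $|v|\le3/4$.

At each step the condition confines $K\xi_j$ to an interval of length $1/2$ inside $[-3,3]$, determined by the past. Hence

$$\mathbb P(G_n)\ge\big(c/(K\sigma)\big)^n.$$

For $|v|\le1$ the Jacobian matrix of the map has norm at most $4$. On $G_n$, therefore, the disk of radius $\delta_n=4^{-n-1}/K$ about $(\theta_*,0)$ stays within distance $1/(4K)$ of the reference orbit for $n$ steps. Its image lies in the strip $|p|\le2/K$.

Let $\varphi$ be a smooth probability density in this disk, with $\|\varphi-1\|_{H^r}\le C_r\delta_n^{-r-1}$. On $G_n$,

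$$\langle\cos p,\ \mathcal U_n(\varphi-1)\rangle\ge\tfrac12,$$

so that $\mathcal N_n\ge c_{K,r}4^{-(r+1)n}$. Combining this with the probability of $G_n$ gives the following.

**Theorem 3.** *For $K=\sqrt{4\pi^2l^2+4}$ sufficiently large, $K^{-1}\le\sigma\le1$ and $q>0$,*

$$\liminf_{n\to\infty}\big(\mathbb E\,\mathcal N_n^q\big)^{1/(qn)}\ge c_{r,q}\,(K\sigma)^{-1/q}.$$

For $q=2$ and $K^{-1}\le\sigma\ll K^{-1/2}$, the right side is much larger than $\lambda$, so the Bessel law fails. Throughout the range $K^{-1}\le\sigma\le K^{-1/2}$, this lower bound matches the upper bound of Theorem 1(a) up to a factor of order $\sqrt{\ln K}$.

## V. Summary and Discussion

The relaxation rates (2) were proposed in [2] for a noise-averaged operator. Here they were established, with error bounds, for the unitary evolution generated by a single sequence of shifts. To leading order, the noise only randomizes the phases of the period-four cycles (6). Its essential role is to suppress the remaining modes, which contract in root mean square by the factor $\rho$ at each kick.

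The Bessel law holds when $\rho\ll\lambda$, that is, when $\sigma\gg K^{-1/2}\ln K$. Theorem 3 shows that no power of $K$ smaller than $K^{-1/2}$ is sufficient for all large $K$. At fixed $\sigma$, it also shows that the law cannot hold for all large $K$ for moments of order $q>4$, because of rare realizations that trap orbits near an accelerator mode.

For uniformly random phases, Theorem 1(a) gives an almost sure mixing rate of at least $\frac14\ln K-O(1)$, in place of the rate of order $e^{-K^{265}}$ in [12]. The order $\ln K$ is optimal. Indeed, the $H^1$ norm grows by at most a factor $CK$ per kick and the $L^2$ norm is conserved, so interpolation gives $\mathcal N_n\ge c_r(CK)^{-rn}$ for every realization.

Three questions remain open.

1. At infinite time, the almost sure rate is proved to be at least $\tilde\gamma-\varepsilon$, but not to equal $\tilde\gamma+o(1)$. Equality is proved for the moments in Theorem 1(b), and for individual realizations over the long finite times of Theorem 1(c).
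2. A factor $\ln K$ separates the sufficient and the necessary noise levels.
3. The limit $\sigma\to0$ at fixed $K$ is not treated.

## Appendix A: Estimates for the Bessel functions

Let $x\ge1$, let $\nu$ be an integer, and put $d=|x-|\nu||$. We use the standard bound

$$|J_\nu(x)|\le C\min\big(x^{-1/3},(xd)^{-1/4}\big),\tag{A1}$$

whose proof is recalled here.

Van der Corput's lemma [17] states that $|\int e^{i\phi}|\le C_k\Lambda^{-1/k}$ on any interval where $|\phi^{(k)}|\ge\Lambda$, provided $\phi'$ is monotone when $k=1$. Apply it to the phase $\phi=x\sin t-\nu t$ in the integral representation of $J_\nu$. At each point either $|\phi''|$ or $|\phi'''|$ is at least $x/\sqrt2$, which gives the first bound.

For the second bound, take $d>0$. Where $|\sin t|\ge\sqrt{d/2x}$, one has $|\phi''|\ge\sqrt{xd/2}$, and the contribution is at most $C(xd)^{-1/4}$. On the remaining set, $x(1-|\cos t|)\le d/2$, so $|\phi'|\ge d/2$. This set has length at most $C\sqrt{d/x}$. Its contribution is therefore at most $C\min(1/d,\sqrt{d/x})\le C(xd)^{-1/4}$.

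Now let $a\ne0$ and $x=K|a|$. Parseval's identity and (A1) give

$$\sum_\nu\mu_a(\nu)=1,\qquad \mu_a(\nu)\le C/x\quad\text{for }|\nu|\le x/2.\tag{A2}$$

If $\mu_a(\nu)>t$, then $t<Cx^{-2/3}$ and $d<C/(xt^2)$. Hence

$$\#\{\nu:\mu_a(\nu)>t\}\le C/(xt^2).$$

Write $\mu_a=\mu_a'+\mu_a''$, where $\mu_a''$ retains the values exceeding $K/x$. The values below $1/x$ contribute at most $1/x$ to $\|\mu_a\|_2^2$, and each dyadic range of values contributes at most $C/x$. Also, the values exceeding $t$ sum to at most $C/(xt)$. Thus

$$\|\mu_a'\|_2^2\le\frac{C\ln K}x,\qquad \|\mu_a''\|_1\le\frac CK,\qquad \|\mu_a\|_2^2\le\frac{C\ln x}x.\tag{A3}$$

The upper bounds in (7) follow from (A2). For the lower bound, use the large-argument expansions

$$|\beta_m|=\sqrt{\frac2{\pi mK}}\,\Big|\cos\Big(mK-\frac\pi4\Big)\Big|+O(K^{-3/2}),\qquad m=1,2.$$

When the cosine with $m=1$ vanishes, the one with $m=2$ has modulus $1/\sqrt2$. By periodicity their maximum is bounded below, and so $\lambda^2\ge cK^{-1/2}$.

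## Appendix B: Construction of the weight

Let $\mathbb Z^*=\mathbb Z\setminus\{0\}$. For $a,b\in\mathbb Z^*$ define

$$h_a(b)=\min\Big(K^{1/2},\ \max\big(|a/b|^{1/2},K^{-1/2}\big)\Big).$$

The essential property is $h_a(b)h_b(a)=1$. For fixed $a$, define a matrix and a vector on $\ell^2(\mathbb Z^*)$ by

$$T_a(b,a')=h_a(b)\,\mu_a(2a-b-a')\,h_a(a'),\qquad t_a(b)=h_a(b)\,\mu_a(2a-b).$$

We first show that, uniformly in $a$,

$$\|T_a\|\le\frac{C\ln K}K,\qquad \|t_a\|_2\le\frac{C\sqrt{\ln K}}K.\tag{B1}$$

Put $x=K|a|$ and split $h_a=h^0+h^1$, where $h^0$ is the part with $|b|\le x/8$. Then

$$\|h^0\|_2^2\le C|a|\ln K,\qquad \|h^0\|_\infty\le K^{1/2},\qquad \|h^1\|_\infty\le(8/K)^{1/2}.$$

In the first bound, the terms with $|b|\le|a|/K$ contribute at most $2|a|$. The other terms equal $|a|/|b|$ and contribute at most $2|a|(1+2\ln K)$.

The matrix $T_a$ splits into four blocks.

- In the block with two factors $h^0$, one has $|2a-b-a'|\le x/2$. By (A2), its Hilbert–Schmidt norm is at most $C\|h^0\|_2^2/x\le C\ln K/K$.
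- The block with two factors $h^1$ has norm at most $\|h^1\|_\infty^2\|\mu_a\|_1\le8/K$, by Young's inequality.
- In each mixed block, use the Hilbert–Schmidt norm for $\mu_a'$ and Young's inequality for $\mu_a''$. By (A3), the norm is at most

$$\big(\|h^0\|_2\|\mu_a'\|_2+\|h^0\|_\infty\|\mu_a''\|_1\big)\|h^1\|_\infty\le\frac{C\ln K}K.$$

Similarly,

$$\|t_a\|_2\le\frac Cx\|h^0\|_2+\|h^1\|_\infty\|\mu_a\|_2\le\frac CK\sqrt{\frac{\ln(K|a|)}{|a|}}\le\frac{C\sqrt{\ln K}}K.$$

This proves (B1).

Put $\tau=C_0\sqrt{\ln K}$. The weight is sought in the form

$$w(a,0)=\tau z(a),\qquad w(0,a)=\lambda_a^2\tau z(a),\qquad w(b,a)=h_b(a)v(b,a)\qquad(a,b\ne0).$$

Then (9) holds automatically. Define a positivity-preserving operator $\mathcal T(z,v)=(z',v')$ on $\ell^2(\mathbb Z^*)\oplus\ell^2(\mathbb Z^*\times\mathbb Z^*)$ by

$$z'(a)=\frac4{\lambda^4\tau}\sum_{a'\ne0}t_a(a')v(a,a'),$$

$$v'(b,a)=\frac\Delta{\rho^2}\Big(\sum_{a'\ne0}T_a(b,a')v(a,a')+\tau\,t_a(b)z(a)\Big).$$

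Since $\lambda_a\ge\lambda/2$, the inequality $z'\le z$ implies (10). The inequality $v'\le v$ is exactly (11) multiplied by $h_a(b)$.

We have $\lambda^{-4}\le CK$ and $\Delta/\rho^2=K/(C_0^2\ln K)$. By (B1), the three blocks of $\mathcal T$ have the following norms:

- $v\mapsto z'$: at most $C/C_0$;
- $v\mapsto v'$: at most $C/C_0^2$;
- $z\mapsto v'$: at most $C/C_0$.

Fix $C_0\ge1$ so large that $\|\mathcal T\|\le1/2$. The functions $z_0(a)=(1+a^2)^{-r}$ and $v_0(b,a)=(1+a^2+b^2)^{-r}$ are square summable, since $r>1/2$. Set

$$(z,v)=\sum_{j\ge0}\mathcal T^j(z_0,v_0).$$

Then $(z,v)=(z_0,v_0)+\mathcal T(z,v)$, which proves (10) and (11). The operator $\mathcal T$ preserves evenness, so $w$ is even. Finally, (12) follows from $z\ge z_0$, $v\ge v_0$, $\|(z,v)\|\le C_r$, the bounds $K^{-1/2}\le h_b(a)\le K^{1/2}$, and (7).

## Appendix C: The diffusion coefficient and the correlations of the kicks

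Write

$$\Gamma_l=\Gamma_{l,l}=\langle\sin\theta,\ R_{l+1}V_l\cdots V_2U\sin\theta\rangle.$$

It has the same distribution as $\Gamma_{n,l}$. Let $\Gamma_l^0$ be the same expression with each $V_j$ replaced by $A_j$. By (6), $\Gamma_l^0=0$ for odd $l$, and $|\Gamma_l^0|\le\lambda^l/2$. Direct use of (5) gives

$$\Gamma_1=0,\qquad \Gamma_2=-\tfrac12J_2(K)\cos(\xi_3-\xi_2),\qquad \mathbb E\,\Gamma_2=-\tfrac12J_2(K)e^{-\sigma^2}.$$

The function $U\sin\theta$ lies in the range of $P$, and $\|U\sin\theta\|_w\le\lambda\|\sin\theta\|_w$. For any $g$ of zero mean,

$$|\langle\sin\theta,\ R_{l+1}g\rangle|\le\frac{\|Pg\|_w}{2\|\sin\theta\|_w}.$$

Applying (20) to the $l-1$ steps $V_2,\dots,V_l$ therefore gives

$$\mathbb E|\Gamma_l-\Gamma_l^0|\le\frac\lambda2\Big((\lambda+\rho)^{l-1}-\lambda^{l-1}\Big).$$

In particular, $\mathbb E|\Gamma_l|\le(\lambda+\rho)^l\le2^{-l}$. Since $\lambda^2\le C\rho$,

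$$\sum_{l\ge3}\mathbb E|\Gamma_l|\le C\lambda\rho(\lambda+\rho)+C\lambda^4\le C\lambda\rho(\lambda+\rho).$$

Substitution in (23) gives the formula in Theorem 2. Both correction terms in that formula tend to zero as $K\to\infty$, uniformly for $\lambda+\rho\le1/2$. Hence $D>0$ for large $K$.
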